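\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Many sums from few products, by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We first fix notation. For a finite set $A$ of real numbers, $A.A$ is the
set of products of two elements of $A$. The sets of sums and of products of
$h$ elements are $hA$ and $A^{(h)}$, with the convention $0A=\{0\}$. The
dilate $\{da : a\in A\}$ is written $d*A$.
\bigskip

Erd\H os and Szemer\'edi \cite{ES} showed that $A+A$ and $A.A$ cannot both
be small. Their conjecture that one of the two has nearly $|A|^2$ elements
was recently disproved over the reals \cite{BSSZ}. A related question asks
how large $hA$ must be when $A.A$ is very small. For integers this was
studied by Chang \cite{chang} and by Bourgain and Chang \cite{BC}. For real
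numbers, Croot and Hart \cite{CH} proved that $|A.A|\leq |A|^{1+\eps}$ forces
$|hA|$ to exceed a power of $|A|$ whose exponent grows like $\log h$. For
$h(A.A)$ they obtained an exponent of order $(h/\log h)^{1/3}$.

Logarithmic exponents for $hA$ were found again by Li \cite{li}, by Konyagin
\cite{konyagin}, and by Hanson, Roche-Newton and Rudnev \cite{HRR}, whose
argument was shortened by Bradshaw \cite{bradshaw}. Longer arguments give
more. Bush and Croot \cite{bush} reached the exponent
$\exp(c\sqrt{\log h})$. Mudgal's work \cite{mudgal} gives $h-O_h(\eps)$,
using the subspace theorem and the weak polynomial Freiman--Ruzsa theorem of
\cite{GGMT}. Garaev and Konyagin \cite{GK} have treated sums of long products
by means of Vinogradov's mean value theorem.

Here we give short proofs of both theorems of Croot and Hart, in the following
forms.

\begin{theorem} \label{thm1}
Let $h\geq 2$, $k=\lfloor \log_2 h\rfloor$, $0<\eps<1/(2h)$ and
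$n\geq 19^{1/\eps}$. Every set $A$ of $n$ real numbers with
$|A.A|\leq n^{1+\eps}$ satisfies
$$
|hA|\ \geq\ n^{(k+1)(1/2-h\eps)}\ \geq\
n^{\log(h/2)/(2\log 2)+1/2-f_h(\eps)},
$$
where $f_h(\eps)=(k+1)h\eps$.
\end{theorem}

\begin{theorem} \label{thm2}
Let $h\geq 2$, $0<\eps<\eps_0(h)$ and $n>n_0(h,\eps)$. Every set $A$ of $n$
real numbers with $|A.A|\leq n^{1+\eps}$ satisfies
$$
|h(A.A)|\ \geq\ n^{h^{1/3}/8}.
$$
\end{theorem}

\subsection{Some remarks}

The whole proof of Theorem \ref{thm1} is Lemma \ref{run_lemma} and the
substitution in Section \ref{sec1}, and it quotes nothing. We cut the set into
short runs of consecutive elements. Since there are few products, each run
contains a pair $u<v$ whose dilates of the set overlap heavily. That overlap
lets us fill the interval $(u,v)$ with a scaled copy of the sums built at the
previous stage.

Filling gaps in this way is the ``squeezing'' idea of Ruzsa, Shakan, Solymosi
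and Szemer\'edi \cite{RSSS}, and the shape of our induction comes from
\cite{HRR}. Overlapping dilates appear in \cite{CH}, for one specially chosen
run. The new point is to let every run choose its own ratio $v/u$, so that no
ratio has to be shared between different places. This removes the cube lemma
and the separation arguments of \cite{CH}. It also removes the step in
\cite{HRR,bradshaw} that finds frequently repeated gaps, together with the
Pl\"unnecke inequality needed to apply that step here.

The shortest earlier proof known to us is Li's. It bounds the ratio set by
Ruzsa's triangle inequality, selects the popular ratios, and iterates
Solymosi's planar sector argument \cite{solymosi}. Its exponent is larger than
ours by $1/2$. The gain in our proof is that it needs no sumset inequality, no
count of popular ratios and no plane geometry.

For Theorem \ref{thm2} we keep the plan of \cite{CH} but simplify its parts.
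The main saving is that Wooley's theorem on the Tarry--Escott problem
\cite{wooley} is not used. That theorem supplies sparse polynomials with each
prescribed order of vanishing at $1$. We need only many {\it different}
orders, and these come from a direct count. The factor $\log h$ disappears as
well, as it would in the original proof with the later bound of Wooley quoted
in \cite{bush}.

\section{Preliminary lemmas and results}

Replacing $A$ by $-A$ changes neither $A.A$ nor $|hA|$. So for $n\geq 3$ we
may assume that the set $A^+$ of positive elements of $A$ has size at least
$n/3$. We also use the trivial bounds $|X-Y|\leq |X||Y|$ and $|jX|\leq |hX|$
for $j\leq h$.

\begin{lemma} \label{run_lemma}
Let $k\geq 0$ and $w\geq 2$ be integers, and let $N\geq w^{2^k}$. If $B$ is a
set of positive reals with
$$
|B|\ \geq\ 6N/w\quad {\rm and}\quad |B.B|\ \leq\ N,
$$
then $2^kB-(2^k-1)B$ has at least $(N/w^{2^k})^{k+1}$ elements in
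$(0,\max B]$.
\end{lemma}

\noindent {\bf Proof of the lemma.} We induct on $k$, the case $k=0$ being
trivial. Let $L$ consist of the $\lceil 4N/w\rceil$ smallest elements of $B$.
Cut the rest of $B$ into runs of $w$ consecutive elements, discarding at most
$w-1$. There are at least $2N/w^2-1\geq N/w^2$ runs.

Fix a run. As $u$ ranges over it, the $w$ sets $u*L$ lie in $B.B$ and have
total size at least $4N$. Their pairwise intersections therefore have total
size at least $3N$, so for some $u<v$ in the run,
$|(u*L)\cap(v*L)|\geq 6N/w^2$. In other words, with $\theta=v/u$, the set
$$
C\ :=\ \{c\in L\ :\ \theta c\in L\}
$$
has at least $6N/w^2$ elements. By induction, with $w^2$ in place of $w$, at
least $(N/w^{2^k})^k$ elements $y$ of $2^{k-1}C-(2^{k-1}-1)C$ lie in
$(0,\max C]\subseteq(0,u)$. Since $C$ and $\theta*C$ are both inside $B$, each
such $y$ gives a different number
$$
u+\theta y-y\ \in\ \big(2^kB-(2^k-1)B\big)\ \cap\ (u,v).
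$$
Different runs give disjoint intervals $(u,v)$, so we have found at least
$(N/w^2)(N/w^{2^k})^k\geq (N/w^{2^k})^{k+1}$ elements.
\hfill $\blacksquare$
\bigskip

The rest of this section is needed only for Theorem \ref{thm2}. The one result
we quote is Pl\"unnecke's inequality (see \cite{petridis}), written
multiplicatively.

\begin{theorem} \label{plunnecke}
If $A$ is a finite non-empty subset of an abelian group and $|A.A|\leq K|A|$,
then $|A^{(j)}|\leq K^j|A|$ for all $j\geq 1$.
\end{theorem}

Call a set $D$ of positive reals {\it $\theta$-separated} if $d'\geq\theta d$
whenever $d<d'$ are in $D$. The next lemma replaces \cite[Lemma 2]{CH}. Like
that lemma, it rests on an idea of Croot, Ruzsa and Schoen \cite{CRS}.

\begin{lemma} \label{progression_lemma}
Let $A$ be a set of $n$ positive reals with $|A.A|\leq Kn$. Let $M\geq 1$ be
an integer, put $w=\lceil 2K^{(M+1)(M+3)}\rceil$, and suppose $n\geq Kw$. Then
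there are $\theta>1$ and a $\theta$-separated set $D$ with
$|D|\geq n/(Kw^2)$ such that
$$
d,\ \theta d,\ \ldots,\ \theta^M d\ \in\ A.A\quad {\rm for\ all\ } d\in D.
$$
\end{lemma}

\noindent {\bf Proof of the lemma.} For the most popular product $z\in A.A$,
the set $B=\{a\in A : z/a\in A\}$ has size $m\geq n/K\geq w$. Note that
$zu'/u\in A.A$ for all $u,u'\in B$. Among all sets of $w$ consecutive elements
of $B$, let $W$ minimize $\max W/\min W$. Consider the map
$$
(x,b,u_0,\ldots,u_M)\ \longmapsto\ (bu_0,\ bxu_1,\ \ldots,\ bx^Mu_M),
$$
where $x\in W$ and $b,u_0,\ldots,u_M\in B$. Its domain has $wm^{M+2}$ points.
By Theorem \ref{plunnecke} its image has at most
$(K^{M+3}m)^{M+1}\leq wm^{M+1}/2$ points. So some fibre has at least $2m$
points, and within that fibre each point is determined by its pair $(x,b)$.

Fix a point $(x',b',u_0',\ldots,u_M')$ of the fibre with $x'$ least. At least
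$m$ points of the fibre have $x>x'$, so one such $x$ occurs with at least
$m/w$ values of $b$. Put $\theta=x/x'$. For each of these $b$, the equation
$bx^iu_i=b'(x')^iu_i'$ gives
$$
\theta^i\, zb/b'\ =\ zu_i'/u_i\ \in\ A.A\qquad (0\leq i\leq M).
$$
List these $b$ in increasing order and keep every $w$th one, starting with the
first. Any two that are kept enclose $w$ consecutive elements of $B$, so their
ratio is at least $\max W/\min W\geq\theta$. The corresponding numbers $zb/b'$
form the set $D$.
\hfill $\blacksquare$
\bigskip

Next comes our substitute for Wooley's theorem. The construction is a $p$-adic
relative of Hua's diminishing ranges for Tarry's problem \cite{hua}, and the
congruence step is in the spirit of Linnik \cite{linnik}.

\begin{lemma} \label{polynomial_lemma}
For every $k\geq 1$ there are non-zero polynomials $f_1,\ldots,f_k$ whose
orders of vanishing at $x=1$ are strictly increasing, and each of which is a
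difference of two sums of $16k^2$ powers of $x$ (repetitions allowed).
\end{lemma}

\noindent {\bf Proof of the lemma.} Put $r=4k$ and take a prime $p>2r$.
Consider the $p^{r^2(r-1)}$ integer arrays $y=(y_{\ell,i})$, with
$0\leq \ell<r$ and $1\leq i\leq r$, such that
$$
0<y_{\ell,i}<p^r\quad {\rm and}\quad y_{\ell,i}\equiv i \pmod p.
$$
Define
$$
F_y(x)\ :=\ \sum_{\ell,i} x^{p^\ell y_{\ell,i}},\qquad
\sigma_j(y)\ :=\ \sum_{\ell,i} (p^\ell y_{\ell,i})^j.
$$
Since $F_y(e^t)=\sum_j\sigma_j(y)t^j/j!$, the order of $F_y-F_{y'}$ at $x=1$
is the least $j$ with $\sigma_j(y)\neq\sigma_j(y')$.

We claim that this order is less than $2r$ whenever $y\neq y'$. Suppose not,
and let $\ell$ be the first row in which $y$ and $y'$ differ. In the equation
$\sigma_j(y)=\sigma_j(y')$, cancel the earlier rows and divide by
$p^{\ell j}$. The later rows then contribute multiples of $p^j$, so
$$
\sum_{i=1}^r \big(y_{\ell,i}^j-(y'_{\ell,i})^j\big)\ \equiv\ 0 \pmod{p^r}
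\qquad (r\leq j<2r).
$$
Factoring each difference of powers turns this into $r$ linear congruences in
the $r$ numbers $y_{\ell,i}-y'_{\ell,i}$. Modulo $p$ the matrix of the system
is $(j\,i^{j-1})$, a Vandermonde matrix with rows and columns scaled by units.
So it is invertible modulo $p$, and hence modulo $p^r$. The two rows are
therefore equal, a contradiction.

Let $J$ be the set of orders of the differences $F_y-F_{y'}$ with $y\neq y'$.
By the definition of $J$, the numbers $\sigma_j(y)$ with $j\in J$ determine
$y$. By the claim, each is a positive integer at most
$r^2p^{(2r-1)^2}\leq p^{4r^2}$. Hence $r^2(r-1)\leq 4r^2|J|$, which gives
$|J|\geq k$.
\hfill $\blacksquare$
\bigskip

The last lemma is a simplified form of \cite[Lemma 4]{CH}.

\begin{lemma} \label{digit_lemma}
Let $\tau>0$, let $D$ be $(1+\tau)$-separated, and let
$\lambda_1,\ldots,\lambda_k>0$ satisfy $\lambda_{j+1}\leq\tau\lambda_j$. Then
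the sums $\lambda_1d_1+\cdots+\lambda_kd_k$, with $d_1>\cdots>d_k$ in $D$, are
all different.
\end{lemma}

\noindent {\bf Proof of the lemma.} Put
$T_j=\lambda_jd_j+\cdots+\lambda_kd_k$. We have
$$
\lambda_jd_j\ \leq\ T_j\ <\ (1+\tau)\lambda_jd_j
$$
by downward induction on $j$, because
$T_{j+1}<(1+\tau)\lambda_{j+1}d_{j+1}\leq\tau\lambda_jd_j$. The intervals
$[d,(1+\tau)d)$ with $d\in D$ are disjoint. So $T_j$ determines $d_j$, and
hence $T_{j+1}$. Thus $T_1$ determines all the $d_j$.
\hfill $\blacksquare$

\section{Proof of Theorem \ref{thm1}} \label{sec1}

Take
$$
B=A^+,\qquad N=n^{1+\eps},\qquad w=\lceil 18n^\eps\rceil\leq n^{2\eps}.
$$
Then $|B|\geq n/3\geq 6N/w$. Since $2^k\leq h$, we also have
$N/w^{2^k}\geq n^{1-2h\eps}\geq 1$. Lemma \ref{run_lemma} now gives
$$
|hA|^2\ \geq\ |2^kB-(2^k-1)B|\ \geq\ n^{(k+1)(1-2h\eps)}.
$$
This is the first inequality of the theorem. The second holds because
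$$
{k+1\over 2}\ >\ {\log h\over 2\log 2}\ =\ {\log(h/2)\over 2\log 2}+{1\over 2}.
$$
\hfill $\blacksquare$

\section{Proof of Theorem \ref{thm2}}

If $h\leq 512$, the trivial bound $|h(A.A)|\geq n$ is enough. Otherwise put
$k=\lfloor (h/16)^{1/3}\rfloor\geq 3$, so that
$$
16k^3\ \leq\ h\ <\ 16(k+1)^3\ <\ 64k^3.
$$
Take $f_1,\ldots,f_k$ from Lemma \ref{polynomial_lemma}, and let $M$ be the
largest exponent used in them. Their orders of vanishing at $1$ increase, so
there is a positive integer $Q$, depending only on $k$, such that
$$
0\ <\ |f_{j+1}(\theta)|\ \leq\ Q(\theta-1)|f_j(\theta)|\qquad
{\rm for\ } 1\leq j<k {\rm \ and\ } 1<\theta\leq 1+1/Q.
$$

Apply Lemma \ref{progression_lemma} to $A^+$ with $K=3n^\eps$, which is
allowed when $\eps$ is small and $n$ is large. It provides $\theta$ and $D$.
Put $\tau=Q(\theta-1)$. Since $\theta^Q\geq 1+\tau$, keeping every $Q$th
element of $D$ leaves a $(1+\tau)$-separated set $D'$ with
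$|D'|\gg_k n^{1-O_k(\eps)}$.

Let $\lambda_j=|f_j(\theta)|$ if $\tau\leq 1$, and $\lambda_j=1$ if $\tau>1$.
In both cases $0<\lambda_{j+1}\leq\tau\lambda_j$, so Lemma \ref{digit_lemma}
gives $\binom{|D'|}{k}$ different sums
$$
\lambda_1d_1+\cdots+\lambda_kd_k,\qquad d_j\in D'.
$$
Now $\theta^id_j\in A.A$ for $0\leq i\leq M$. So these sums lie in
$16k^3(A.A)-16k^3(A.A)$ in the first case, and in $k(A.A)$ in the second.
Either way,
$$
|h(A.A)|^2\ \geq\ \binom{|D'|}{k}\ \gg_k\ n^{k-O_k(\eps)}.
$$
Since $k/2>h^{1/3}/8$, the theorem follows for $\eps$ small and $n$ large in
terms of $h$.
\hfill $\blacksquare$

\begin{thebibliography}{99}

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov,
{\it The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{BC} J. Bourgain and M.-C. Chang, {\it On the size of $k$-fold sum and
product sets of integers}, J. Amer. Math. Soc. 17 (2004), 473--497.

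\bibitem{bradshaw} P. J. Bradshaw, {\it Growth in sumsets of higher convex
functions}, arXiv:2111.03586.

\bibitem{bush} A. Bush and E. Croot, {\it Few products, many $h$-fold sums},
arXiv:1409.7349.

\bibitem{chang} M.-C. Chang, {\it The Erd\H os--Szemer\'edi problem on sum set
and product set}, Ann. of Math. 157 (2003), 939--957.

\bibitem{CH} E. Croot and D. Hart, {\it $k$-fold sums from a set with few
products}, arXiv:0904.0718; published version in SIAM J. Discrete Math. 24
(2010), 505--519.

\bibitem{CRS} E. Croot, I. Z. Ruzsa and T. Schoen, {\it Arithmetic
progressions in sparse sumsets}, Integers 7(2) (2007), A10.

\bibitem{ES} P. Erd\H os and E. Szemer\'edi, {\it On sums and products of
integers}, Studies in Pure Mathematics, Birkh\"auser, 1983, 213--218.

\bibitem{GK} M. Z. Garaev and S. V. Konyagin, {\it Few sums of many products},
arXiv:2611.38975.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, {\it On a
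conjecture of Marton}, Ann. of Math. 201 (2025).

\bibitem{HRR} B. Hanson, O. Roche-Newton and M. Rudnev, {\it Higher convexity
and iterated sum sets}, arXiv:2005.00125.

\bibitem{hua} L.-K. Hua, {\it On Tarry's problem}, Quart. J. Math. Oxford 9
(1938), 315--320.

\bibitem{konyagin} S. V. Konyagin, {\it $h$-fold sums from a set with few
products}, Mosc. J. Comb. Number Theory 4 (2014).

\bibitem{li} L. Li, {\it Multi-fold sums from a set with few products},
arXiv:1106.6074.

\bibitem{linnik} Yu. V. Linnik, {\it On Weyl's sums}, Mat. Sbornik 12 (1943),
28--39.

\bibitem{mudgal} A. Mudgal, {\it An Elekes--R\'onyai theorem for sets with few
products}, arXiv:2308.04191.

\bibitem{petridis} G. Petridis, {\it New proofs of Pl\"unnecke-type estimates
for product sets in groups}, Combinatorica 32 (2012), 721--733.

\bibitem{RSSS} I. Z. Ruzsa, G. Shakan, J. Solymosi and E. Szemer\'edi,
{\it On distinct consecutive differences}, arXiv:1910.02159.

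\bibitem{solymosi} J. Solymosi, {\it Bounding multiplicative energy by the
sumset}, Adv. Math. 222 (2009), 402--408.

\bibitem{wooley} T. D. Wooley, {\it Some remarks on Vinogradov's mean value
theorem and Tarry's problem}, Monatsh. Math. 122 (1996), 265--273.

\end{thebibliography}

\end{document}
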